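\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Qtn}[Thm]{Question}
\newcommand{\Hb}{\overline{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CoSplit}{\textup{\textbf{(CoSplit)}}}
\newcommand{\OrbSemi}{\textup{\textbf{(OrbSemi)}}}
\newcommand{\Chev}{\textup{\textbf{(Chev)}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Finite duals are stably smash products]{Finite duals of commutative-by-finite Hopf algebras are stably smash products}
\author{Claude}
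\date{Autonomous unpublished manuscript}
\keywords{Hopf algebra, finite dual, smash product, trace}
\subjclass[2020]{Primary 16T05; Secondary 16T20, 16S40}

\begin{abstract}
Let $H$ be a Hopf algebra in characteristic $0$ which is an extension of an affine commutative Hopf algebra $A$ by a finite dimensional Hopf algebra $\Hb$. Brown, Couto and Jahn expressed the finite dual $H^\circ$ as a smash product of $\Hb^*$ by $A^\circ$ under two extra hypotheses. We prove, with no extra hypothesis, that some matrix ring $M_n(H^\circ)$ is a smash product of $M_n(\Hb^*)$ by $A^\circ$. One can take $n=1$ whenever $H$ is pointed, and so for all quantized enveloping algebras at roots of unity. In general $n$ cannot be bounded in terms of $\dim\Hb$, however $A$ is chosen. This answers the three questions posed by Brown, Couto and Jahn.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $k$ be an algebraically closed field. Following Brown and Couto \cite{BC}, call a Hopf $k$-algebra $H$ \emph{affine commutative-by-finite} if it is a finite module over a normal Hopf subalgebra $A$ which is commutative and finitely generated. The quotient $\Hb:=H/A^+H$ is then a finite dimensional Hopf algebra. In characteristic $0$ we have $A=\OO(G)$ for an affine algebraic group $G$, and the Cartier-Gabriel-Kostant theorem gives $A^\circ=U(\fg)\#kG$, where $\fg=\mathrm{Lie}\,G$. Brown, Couto and Jahn \cite{BCJ} extended this description to $H^\circ$, subject to two hypotheses. The purpose of this paper is to find out what is true without them.

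\subsection{Coideal splitting and orbital semisimplicity} For a maximal ideal $\mm$ of $A$, let $\mm^{(\Hb)}$ be the largest ideal inside $\mm$ which is stable under the left adjoint action of $H$. The hypotheses are these.

\medskip
\noindent\CoSplit\quad \emph{$H=A\oplus X$ for a right $A$-submodule $X$ which is a coideal of $H$.}

\smallskip
\noindent\OrbSemi\quad \emph{All the algebras $A/\mm^{(\Hb)}$ are semisimple.}
\medskip

When both hold, \cite[Theorems 1.1 and 6.1]{BCJ} shows that $H^\circ\cong\Hb^*\#A^\circ$, and that $H^\circ$ has Hopf subalgebras $W(H^\circ)\cong \Hb^*\#U(\fg)$ and $\widehat{kG}\cong\Hb^*\#kG$, whose definitions we recall in \S\ref{basic}. Three questions are left open there. Can $A$ always be chosen so that $H^\circ$ is such a smash product \cite[Question 3.4]{BCJ}? Can it be chosen so that both hypotheses hold \cite[Question 6.3]{BCJ}? Does the quantized enveloping algebra of every semisimple Lie algebra, at a root of unity, satisfy \CoSplit\ \cite[Question 7.1]{BCJ}? The last had been checked by calculation for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.

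\subsection{Main theorems} We give the characteristic $0$ statement here; Theorem \ref{full} also deals with positive characteristic.

\begin{Thm}\label{main}
Let $\chr k=0$, and let $H$ be an affine commutative-by-finite Hopf algebra, finite over the normal commutative Hopf subalgebra $A=\OO(G)$.
\begin{enumerate}
\item \OrbSemi\ holds, $W(H^\circ)$ and $\widehat{kG}$ are Hopf subalgebras of $H^\circ$, and $H^\circ$ is a crossed product $\Hb^*\#_\sigma A^\circ$.
\item There is an integer $n\geq1$ such that, as algebras,
$$M_n(H^\circ)\;\cong\;M_n(\Hb^*)\#A^\circ\;\cong\;\bigl(M_n(\Hb^*)\#U(\fg)\bigr)\#kG.$$
This isomorphism restricts to
$$M_n(W(H^\circ))\cong M_n(\Hb^*)\#U(\fg),\qquad M_n(\widehat{kG})\cong M_n(\Hb^*)\#kG.$$
\item \CoSplit\ holds, and one can take $n=1$, if $H$ is pointed. The same is true if $A$ is a unique factorisation domain and either $G$ is reductive or the coradical of $\Hb$ is a Hopf subalgebra.
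\item If the coradical of $\Hb$ is a Hopf subalgebra then $W(H^\circ)\cong\Hb^*\#U(\fg)$. If $\Hb$ is semisimple then $W(H^\circ)\cong\Hb^*\otimes U(\fg)$ as algebras.
\end{enumerate}
\end{Thm}

Part (3) gives a positive answer to the third question. The first two have negative answers, since the matrices in (2) cannot be dispensed with.

\begin{Thm}\label{sharp}
Let $\chr k=0$ and $m\geq1$. There is an affine commutative-by-finite Hopf domain $H$ with the following properties.
\begin{enumerate}
\item There is only one affine commutative Hopf subalgebra $A$ over which $H$ is a finite module, and $\dim\Hb=2$.
\item The algebra $M_n(H^\circ)$ is isomorphic to $M_n(\Hb^*)\#A^\circ$, for some action of $A^\circ$, if and only if $2^m$ divides $n$.
\end{enumerate}
\end{Thm}

The main new tool is Theorem \ref{trace}: a normalised regular trace $t:H\to A$ respects the coproduct, although it need not respect the counit. From $t$ we obtain a finite dimensional $H$-comodule which is injective over $\Hb$, and the splittings are built from this comodule by tensor products. Two points remain unsettled, namely whether $W(H^\circ)$ itself is always a smash product in characteristic $0$, and whether Theorem \ref{main}(2) holds when $\chr k$ divides $\dim\Hb$; see Question \ref{open}.

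Some of the ingredients have precedents. That $W(H^\circ)$ is a crossed product is \cite[Theorem 4.3]{BCJ}. For central cleft extensions in characteristic $0$, Andruskiewitsch, Natale and Torrecillas \cite{ANT} showed that $\widehat{kG}$ is strongly graded. Our crossed product decomposition is a normal basis result in the spirit of \cite{Sch}, and the calculation behind \OrbSemi\ is of a kind familiar from the theory of extensions \cite{AD}. Traces onto central Hopf subalgebras are studied in \cite{DPRR,MWY}, and the regular character of a finite dimensional Hopf algebra in \cite{LR1,Lor}. Extending a multiple of a module from a normal subgroup is the ``numerical stability'' problem of Parshall and Scott \cite{PS}, and our injective comodule takes the part that the Steinberg module plays for Frobenius kernels. The model for Theorem \ref{main}(4) is Lusztig's splitting of the quantum Frobenius map on the positive part \cite[Chapter 35]{Lus}.

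\subsection{Layout of the paper} Orbital semisimplicity is proved in \S\ref{class} and the crossed product decomposition in \S\ref{dual}. The heart of the paper is \S\ref{cosplit}, on coideal splitting and the trace. The subalgebra $W(H^\circ)$ is treated in \S\ref{Wsec}, and the results are assembled in \S\ref{final}. The examples, including those of Theorem \ref{sharp}, are in \S\ref{examples}.

\subsection{Notation} We write $\Delta(h)=h_1\otimes h_2$, omitting the summation sign, and $h\cdot a:=h_1aS(h_2)$. The quotient map $H\to\Hb$ is $\pi:h\mapsto\bar h$. Throughout,
$$K:=\Hb^*\subseteq H^\circ,\qquad d:=\dim\Hb,\qquad C:=\text{the coradical of }\Hb.$$
The group of characters of $A$ is $G$; for $g\in G$ we put $\mm_g=\ker g$ and $k_g=A/\mm_g$. Comodules are right comodules unless stated otherwise, so that they are left modules over the dual algebra, and $\Hb\cong K$ as left $K$-modules. An $\Hb$-comodule \emph{extends} if it is isomorphic to the restriction along $\pi$ of an $H$-comodule.

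\section{Commutative-by-finite Hopf algebras}\label{class}

\subsection{Basic properties}\label{basic} From now on $A\subseteq H$ is an affine commutative-by-finite Hopf algebra. Parts (1)--(3) below are contained in \cite[Theorem 2.2 and Lemma 3.1]{BCJ}, and (4) follows from (2) by \cite[Theorem 1]{Tak}. Recall that $A$ is automatically semiprime in characteristic $0$.

\begin{Thm}\label{known}
\begin{enumerate}
\item The antipode of $H$ is bijective, $A^+H=HA^+$, and the adjoint action makes $A$ an $\Hb$-module algebra.
\end{enumerate}
Suppose that $A$ is semiprime.
\begin{enumerate}
\item[(2)] On each side, $H$ is a finitely generated projective and faithfully flat $A$-module. Moreover $A=H^{\mathrm{co}\,\pi}$.
\item[(3)] $H^\circ$ is an $A^\circ$-comodule algebra with coinvariants $K$, the coaction being given by $\rho(f)(h\otimes a)=f(ha)$.
\item[(4)] $M\mapsto M/MA^+$ is an equivalence from the category $\mathcal M^H_A$ of relative Hopf modules to the category of $\Hb$-comodules.
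\end{enumerate}
\end{Thm}

By \cite[Lemma 9.1.1]{Mont},
\begin{equation}\label{findual}
H^\circ=\{f\in H^*: f(HI)=0\text{ for an ideal $I$ of finite codimension in }A\}.
\end{equation}
We have $A^\circ=A'\#kG$, where $A'$ consists of the functionals killing a power of $A^+$; in characteristic $0$, $A'=U(\fg)$. The \emph{tangential component} $W=W(H^\circ)$ consists of the functionals on $H$ killing a power of $A^+H$. The \emph{character component} $\widehat{kG}$ consists of those killing a finite intersection of ideals $H\mm^{(\Hb)}$. The first is always a Hopf subalgebra, and so is the second under \OrbSemi\ \cite[Lemma 4.2 and Proposition 5.10]{BCJ}. For semiprime $A$, the formula for $\rho$ gives
\begin{equation}\label{components}
W=\rho^{-1}(H^\circ\otimes A'),\qquad\text{and, under \OrbSemi,}\quad\widehat{kG}=\rho^{-1}(H^\circ\otimes kG).
\end{equation}

We shall often use the Nichols-Zoeller theorem \cite[Theorem 3.1.5]{Mont}, that a finite dimensional Hopf algebra is free over each Hopf subalgebra.

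\subsection{Orbital semisimplicity} Let $B\subseteq K$ be the subalgebra generated by the coefficients $c_{\phi,a}:\bar h\mapsto\phi(h\cdot a)$, for $\phi\in A^*$ and $a\in A$. These span a subcoalgebra, so $B$ is a finite dimensional bialgebra and hence a Hopf subalgebra of $K$. The adjoint action on $A$ factors through the quotient $B^*$ of $\Hb$.

\begin{Prop}\label{orb}
\begin{enumerate}
\item $B$ is central in $K$.
\item If $d\neq0$ in $k$, then $B^*$ is the group algebra of a finite group $\Gamma$, and \OrbSemi\ holds.
\item If $\chr k=p>0$, then for all large $r$ the algebra $A_r=\{a^{p^r}:a\in A\}$ is a semiprime normal affine Hopf subalgebra over which $H$ is finite, and $A_r\subseteq H$ satisfies \OrbSemi.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Since $\Delta(h\cdot a)=h_1a_1S(h_3)\otimes h_2\cdot a_2$,
\begin{equation}\label{adj}
\Delta(h_1\cdot a)(h_2\otimes1)=h_1a_1\otimes h_2\cdot a_2.
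\end{equation}
Apply $\pi\otimes\id$. As $\Delta(h_1\cdot a)\in A\otimes A$ and $\pi|_A=\epsilon$, we get $\bar h_2\otimes h_1\cdot a=\bar h_1\otimes h_2\cdot a$. This says that each $c_{\phi,a}$ is central.

(2) The commutative Hopf algebra $B$ has dimension dividing $d$, so it is reduced \cite[11.4, 14.4]{Wat}. Hence $B^*=k\Gamma$, where $\Gamma$ acts on $A$ by algebra automorphisms. So $\mm^{(\Hb)}=\bigcap_{\gamma\in\Gamma}\gamma(\mm)$, a finite intersection of maximal ideals.

(3) Define $B_r$ in the same way as $A_r$. Both are Hopf subalgebras, both are reduced for large $r$, and $A$ is finite over the affine algebra $A_r$. The coaction $A\to A\otimes B$ is a homomorphism of commutative algebras, so it maps $A_r$ into $A_r\otimes B_r$. Thus $A_r$ is stable under the left adjoint action, which factors on it through the group algebra $B_r^*$. Applying the antipode shows that it is stable under the right adjoint action too. Conclude as in (2).
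\end{proof}

Suppose that $d\ne0$ in $k$, and let $\varpi:H\to k\Gamma$ be the quotient map. Then $H$ is a $\Gamma$-graded algebra, with components
$$H_\gamma=\{h\in H:h_1\otimes\varpi(h_2)=h\otimes\gamma\}.$$
Clearly $A\subseteq H_1$ and $\Delta(H_\gamma)\subseteq H\otimes H_\gamma$.

\begin{Lem}\label{H1}
If $d\neq0$ in $k$, then $H_1$ is a Hopf subalgebra of $H$ in which $A$ is central.
\end{Lem}

\begin{proof}
Put $H'=\{h:\varpi(h_1)\otimes h_2=1\otimes h\}$, and take $h\in H'$ and $a\in A$. Then $ha=(h_1\cdot a)h_2=ah$, and (\ref{adj}) becomes $h_1a_1\otimes h_2\cdot a_2=ha_1\otimes a_2$. Since $A$ is commutative,
$$h_1\otimes h_2\cdot a=h_1a_2S(a_1)\otimes h_2\cdot a_3=ha_2S(a_1)\otimes a_3=h\otimes a.$$
So $h_1c(h_2)=c(1)h$ for the generators $c=c_{\phi,a}$ of $B$, and hence for all $c\in B$. That is, $H'\subseteq H_1$. The antipode interchanges $H'$ and $H_1$, so they are equal. Finally $\Delta(H_1)\subseteq(H'\otimes H)\cap(H\otimes H_1)=H_1\otimes H_1$.
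\end{proof}

\section{The finite dual}\label{dual}

In \S\S\ref{dual}--\ref{Wsec} we assume that $A$ is semiprime.

\subsection{Homogeneous units} For a left $A$-module $N$ and a left $H$-module $M$, there is the usual isomorphism of left $H$-modules
\begin{equation}\label{tensor}
H\otimes_A(N\otimes M)\cong(H\otimes_AN)\otimes M,\qquad h\otimes x\otimes y\mapsto h_1\otimes x\otimes h_2y,
\end{equation}
with inverse $h\otimes x\otimes y\mapsto h_1\otimes x\otimes S(h_2)y$. It is also a map of left $\Hb$-comodules, the coaction on each side coming from the factor $H$. For $g\in G$ put
$$N_g:=H\otimes_Ak_g,\qquad K_g:=N_g^*=\{f\in H^\circ:\rho(f)=f\otimes g\}.$$
Thus $K_gK_{g'}\subseteq K_{gg'}$ and $K_1=K$.

\begin{Lem}\label{units}
For each $g\in G$ there is a unit $u_g$ of $H^\circ$ with $K_g=Ku_g$.
\end{Lem}

\begin{proof}
For a finite dimensional left $\Hb$-comodule $N$, let $\mu(N)$ denote either $\dim N$ or the multiplicity of a fixed simple comodule in the socle of $N$. Then $\mu$ is additive on direct sums and subadditive on short exact sequences. The integers $\mu(N_g)$ are bounded; choose $g$ for which $\mu(N_g)$ is greatest. Let $x\in G$, and let $k_{y_1},\dots,k_{y_r}$ be the composition factors of $N_x$ over $A$. By faithful flatness, $x$ is one of the $y_i$. By (\ref{tensor}) and flatness, the comodule $N_g^{\oplus r}$ has a filtration with factors $N_{gy_i}$. Hence $r\mu(N_g)\leq\sum_i\mu(N_{gy_i})$, which forces $\mu(N_{gx})=\mu(N_g)$. As $x$ was arbitrary, $\mu(N_g)$ does not depend on $g$.

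So every $N_g$ has the same socle and dimension as the injective comodule $N_1=\Hb$, and is therefore isomorphic to it. Dually, $K_g=Ku_g$ for some $u_g$. Choose $f\in K_g$ with $f(1)=1$. Since $\Delta(f)\in H^\circ\otimes K_g$, we have $1=S(f_1)f_2\in H^\circ u_g$. A left inverse in $H^*$ is a two-sided inverse, because $H^*$ is an inverse limit of finite dimensional algebras.
\end{proof}

We take $u_1=1$. Note that $u_g^{-1}\in K_{g^{-1}}$, so that $u_g$ normalises $K$.

\subsection{Decomposition of $H^\circ$}

\begin{Thm}\label{crossed}
As an algebra, left $K$-module and $A^\circ$-comodule, $H^\circ$ is a crossed product $K\#_\sigma A^\circ$. Under this isomorphism $W=K\#_\sigma A'$ and, if \OrbSemi\ holds, $\widehat{kG}=K\#_\sigma kG$.
\end{Thm}

\begin{proof}
Since $H$ is projective over $A$, there is a right $A$-linear map $\Pi:H\to A$ with $\epsilon\Pi=\epsilon$. Define $\xi:A^\circ\to H^\circ$ by $\xi(\alpha g)=(\alpha\circ\Pi)u_g$, for $\alpha\in A'$ and $g\in G$. This is a comodule map. On the coradical $kG$ it sends $g$ to the unit $u_g$, so it is convolution invertible \cite[Lemma 5.2.10]{Mont}. By the Doi-Takeuchi theorem \cite[\S7.2]{Mont}, $f\otimes\alpha\mapsto f\xi(\alpha)$ is an isomorphism $K\#_\sigma A^\circ\to H^\circ$. The remaining claims follow from (\ref{components}).
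\end{proof}

The units $u_g$ also make Clifford theory available.

\begin{Lem}\label{clifford}
\begin{enumerate}
\item The $\Hb$-socle of an $H$-comodule is an $H$-subcomodule. In particular, simple $H$-comodules are semisimple over $\Hb$.
\item For some $m\geq1$ there is an $H$-comodule which, over $\Hb$, has the same composition factors as $\Hb^{\oplus m}$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $A$ is semiprime and $H$ is projective over it, $\bigcap_gH\mm_g=0$. So the algebra $R=\bigoplus_gKu_g$ maps onto $D^*$ for every finite dimensional subcoalgebra $D$ of $H$. The subcomodules of an $H$-comodule are therefore its $R$-submodules. Part (1) follows, because the $u_g$ normalise $K$.

Conjugation by the $u_g$ gives an action of $G$ on the isomorphism classes of simple $K$-modules. If $Y$ is a simple $H$-comodule, the $u_g$ permute its $K$-isotypic components transitively. So the constituents of $Y$ form one orbit, and all have the same multiplicity. Every orbit arises in this way, since $\Hb$ is a quotient of a finite dimensional subcomodule of $H$. The composition multiplicities of the $K$-module $\Hb\cong K$ are also constant on orbits. A suitable direct sum of simple $H$-comodules now proves (2).
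\end{proof}

\section{Coideal splitting}\label{cosplit}

\subsection{Splitting degrees} We begin with a matrix form of \CoSplit.

\begin{Def}
An $n\times n$ matrix $P=(P_{ij})$ of right $A$-linear maps $H\to A$ is \emph{comultiplicative} if
$$\Delta P_{ij}(h)=\sum_lP_{il}(h_1)\otimes P_{lj}(h_2)\qquad(h\in H).$$
It is \emph{counital} if $\epsilon P_{ij}=\delta_{ij}\epsilon$. We call $n$ a \emph{splitting degree} if there is an $n\times n$ matrix with both properties.
\end{Def}

Write elements of $H^{\oplus n}$ as $x=(x^i)$. Given a comultiplicative $P$, define $\lambda:H^{\oplus n}\to A\otimes H^{\oplus n}$ by
$$\lambda(x)^j=\sum_iP_{ij}(x^i_1)\otimes x^i_2,$$
and put $E=(\epsilon\otimes\id)\lambda$.

\begin{Lem}\label{partial}
The map $E$ is an idempotent endomorphism of $H^{\oplus n}$ in $\mathcal M_A^H$. The space $U=\{x:\lambda(x)=1\otimes x\}$ is an $H$-subcomodule, and $\pi$ maps it isomorphically onto the image of the induced idempotent $\bar E$ on $\Hb^{\oplus n}$.
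\end{Lem}

\begin{proof}
The map $\lambda$ is coassociative because $P$ is comultiplicative. It is $H$-colinear, and $\lambda(xa)=\lambda(x)\Delta(a)$ for $a\in A$. It follows that $E$ is $A$-linear and $H$-colinear, and that $\lambda E=\lambda=(\id\otimes E)\lambda$. So $E^2=E$, and $\lambda$ makes the image $N$ of $E$ a left $A$-comodule. With its right action, $N$ is a Hopf module over the commutative Hopf algebra $A$, with coinvariants $U$. The fundamental theorem of Hopf modules gives $N\cong U\otimes A$, so $U\cong N/NA^+=\bar E(\Hb^{\oplus n})$.
\end{proof}

\begin{Prop}\label{criterion}
\begin{enumerate}
\item An integer $n\geq 1$ is a splitting degree if and only if $\Hb^{\oplus n}$ extends.
\item \CoSplit\ holds if and only if $1$ is a splitting degree.
\item If $n$ is a splitting degree, then
$$M_n(H^\circ)\cong M_n(K)\#A^\circ\cong(M_n(K)\#A')\#kG$$
as algebras, left $M_n(K)$-modules and $A^\circ$-comodules. This restricts to $M_n(W)\cong M_n(K)\#A'$ and, under \OrbSemi, to $M_n(\widehat{kG})\cong M_n(K)\#kG$.
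\end{enumerate}
\end{Prop}

\begin{proof}
(1) If $P$ is counital then $E=\id$, and Lemma \ref{partial} shows that $\Hb^{\oplus n}$ extends.

Conversely, let $U$ be an $H$-comodule with an $\Hb$-colinear isomorphism $\phi:U\to\Hb^{\oplus n}$. The map $\psi:U\to H^{\oplus n}$ with $\psi(u)^i=\epsilon(\phi(u_0)^i)u_1$ is $H$-colinear and lifts $\phi$. Use it to regard $U$ as a subcomodule of $H^{\oplus n}$. Multiplication $U\otimes A\to H^{\oplus n}$ is a morphism in $\mathcal M^H_A$ which reduces to $\phi$ modulo $A^+$, so it is bijective by Theorem \ref{known}(4). We may therefore define $A$-linear maps $\Phi_j:H^{\oplus n}\to A$ by $\Phi_j(ua)=\epsilon(u^j)a$. Write $\Phi_j(x)=\sum_iP_{ij}(x^i)$. Since $\epsilon\Phi_j(x)=\epsilon(x^j)$, the matrix $P$ is counital. It remains to show that
$$\Delta\Phi_j(x)=\sum_{i,l}P_{il}(x_1^i)\otimes P_{lj}(x^i_2).$$
Replacing $x$ by $xa$ multiplies both sides by $\Delta(a)$, so we may take $x=u\in U$. As $U$ is a subcomodule, $\sum_iP_{il}(u^i_1)\otimes u^i_2=1\otimes u^l$. Both sides are thus equal to $\epsilon(u^j)1\otimes1$.

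(2) The projection along a coideal complement of $A$ is an $A$-linear coalgebra map. Conversely, if $P:H\to A$ is an $A$-linear coalgebra map, then $P(1)$ is group-like. So $P(1)^{-1}P$ is an $A$-linear coalgebra retraction onto $A$, and its kernel is the required coideal.

(3) Put $s(\alpha)=(\alpha\circ P_{ij})$ for $\alpha\in A^\circ$. This lies in $M_n(H^\circ)$ by (\ref{findual}). The map $s$ is an algebra homomorphism because $P$ is comultiplicative and counital, and it is $A^\circ$-colinear because $P$ is $A$-linear. So $s$ is a cleaving map with trivial cocycle for the comodule algebra $M_n(H^\circ)$, whose coinvariants are $M_n(K)$. Now use \cite[Proposition 7.2.3]{Mont}, the decomposition $A^\circ=A'\#kG$, and (\ref{components}).
\end{proof}

\subsection{The trace} For the rest of \S\ref{cosplit} we assume that $d\neq0$ in $k$. Let $e\in K$ be $d^{-1}$ times the character of the left regular representation of $\Hb$.

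\begin{Thm}\label{trace}
There is a right $A$-linear map $t:H\to A$ such that
$$\Delta t=(t\otimes t)\Delta,\qquad t(1)=1,\qquad \epsilon t=e.$$
\end{Thm}

\begin{proof}
We use the grading $H=\bigoplus H_\gamma$ and Lemma \ref{H1}. The $A$-module $H_1$ is a direct summand of $H$, so it is finitely generated and projective. Also $\Hb_1:=H_1/A^+H_1$ is a Hopf subalgebra of $\Hb$, so its dimension $d_1$ divides $d$. For $h\in H_1$, let $t(h)$ be $d_1^{-1}$ times the trace over $A$ of left multiplication by $h$ on $H_1$. Put $t(H_\gamma)=0$ for $\gamma\neq1$. Since $A$ is central in $H_1$, the map $t$ is $A$-linear.

For $g\in G$ let $\theta_g$ be the character of the nonzero $H_1$-module $M_g=H_1\otimes_Ak_g$. Then $g\circ t=d_1^{-1}\theta_g$ on $H_1$. By centrality, $A$ acts on $M_{g'}$ through the character $g'$. So (\ref{tensor}), applied to $H_1$, gives
$$M_g\otimes M_{g'}\cong M_{gg'}^{\oplus\dim M_{g'}}.$$
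Comparing dimensions shows that every $M_g$ has dimension $d_1$, whence $t(1)=1$. Comparing characters gives $\theta_g\theta_{g'}=d_1\theta_{gg'}$. That is, for $h\in H_1$,
$$(g\otimes g')(t\otimes t)\Delta(h)=(g\otimes g')\Delta t(h)\qquad(g,g'\in G).$$
Since $A\otimes A$ is reduced, $(t\otimes t)\Delta=\Delta t$ on $H_1$. On $H_\gamma$ with $\gamma\neq1$ both sides vanish, because $\Delta(H_\gamma)\subseteq H\otimes H_\gamma$.

Finally, the regular character of the graded algebra $\Hb$ is zero on the components of degree $\gamma\neq1$. On $\Hb_1$ it equals $(d/d_1)\theta_1$, since $\Hb$ is free over $\Hb_1$. Thus $\epsilon t=e$.
\end{proof}

We shall refer to the following condition, which holds whenever $\Hb$ is pointed.

\medskip
\noindent\Chev\quad\emph{$C$ is a Hopf subalgebra of $\Hb$, and either $\chr k=0$ or $C$ is a group algebra.}

\begin{Cor}\label{V}
There is a right coideal $V$ of $H$, containing $1$ and of dimension at most $d$, with the following properties as an $\Hb$-comodule.
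\begin{enumerate}
\item $V\otimes X$ is injective for every finite dimensional $\Hb$-comodule $X$.
\item If $X$ has the same composition factors as $\Hb^{\oplus m}$, then $V\otimes X\cong\Hb^{\oplus m\dim V}$.
\item If \Chev\ holds, then $V\otimes C\cong\Hb$.
\end{enumerate}
\end{Cor}

\begin{proof}
Apply Lemma \ref{partial} to the $1\times1$ matrix $(t)$. It shows that
$$V:=\{h\in H:t(h_1)\otimes h_2=1\otimes h\}$$
is isomorphic to the direct summand $\bar E(\Hb)$ of $\Hb$, where $\bar E(\bar h)=e(\bar h_1)\bar h_2$. Since $\Hb\otimes X\cong\Hb^{\oplus\dim X}$, part (1) follows. By (1), the functor $V\otimes-$ splits every short exact sequence. Hence in (2) we have $V\otimes X\cong(V\otimes\Hb)^{\oplus m}\cong\Hb^{\oplus m\dim V}$.

(3) As $\Hb$ is free over $C$, the restriction $e|_C$ is the normalised regular character of $C$. This is an integral in $C^*$. That is clear for a group algebra, and holds for every finite dimensional cosemisimple Hopf algebra in characteristic $0$ by Larson and Radford \cite{LR1,LR2}. So $\bar E(C)=k1$, which means that $V$ has socle $k$.

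Let $L$ be a simple $\Hb$-comodule. With the appropriate dual $C^\vee$, the comodule $L\otimes C^\vee$ is semisimple, because $C$ is a Hopf subalgebra. Therefore
$$\Hom^{\Hb}(L,V\otimes C)\cong\Hom^{\Hb}(L\otimes C^\vee,V)=\Hom^{\Hb}(L\otimes C^\vee,k)\cong\Hom^{\Hb}(L,C).$$
Thus $V\otimes C$ is injective with socle $C$, and so is isomorphic to $\Hb$.
\end{proof}

\subsection{Existence of splittings}

\begin{Thm}\label{exist}
\begin{enumerate}
\item There is a splitting degree.
\item Suppose that \Chev\ holds or that $A$ is cosemisimple. Then $n$ is a splitting degree if and only if the semisimple comodule $C^{\oplus n}$ extends.
\end{enumerate}
\end{Thm}

\begin{proof}
We use Proposition \ref{criterion}(1) throughout.

(1) Take the $H$-comodule $X$ of Lemma \ref{clifford}(2). By Corollary \ref{V}(2), the $H$-comodule $V\otimes X$ restricts to $\Hb^{\oplus m\dim V}$.

(2) If $\Hb^{\oplus n}$ extends then so does its socle $C^{\oplus n}$, by Lemma \ref{clifford}(1). Conversely, let $X$ be an $H$-comodule restricting to $C^{\oplus n}$, and put $Q=V\otimes X$. Under \Chev, $Q$ restricts to $\Hb^{\oplus n}$ by Corollary \ref{V}(3).

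For the other case, we make a general observation. If $Y$ and $Z$ are finite dimensional $H$-comodules, then $\Hom^{\Hb}(Y,Z)$ is the space of $\Hb$-coinvariants of $Z\otimes Y^*$. Since $H^{\mathrm{co}\,\pi}=A$, it is an $A$-comodule, that is, a rational $G$-module. Its invariants are $\Hom^H(Y,Z)$, and composition is $G$-equivariant.

Let $Y$ be the $\Hb$-socle of $Q$. It is an $H$-subcomodule containing $X=1\otimes X$. Over $\Hb$, $Y$ is semisimple and $Q$ is injective, so the restriction maps
$$\Hom^{\Hb}(Y,X)\to\End^{\Hb}(X),\qquad\End^{\Hb}(Q)\to\Hom^{\Hb}(Y,Q)$$
are surjective. If $A$ is cosemisimple they are surjective on $G$-invariants. So some $\phi\in\End^H(Q)$ restricts to a projection of $Y$ onto $X$. By Fitting's lemma, $\phi^r(Q)$ is for large $r$ a direct summand of $Q$ with $\Hb$-socle $X$. It therefore restricts to $\Hb^{\oplus n}$.
\end{proof}

\begin{Cor}\label{one}
\CoSplit\ holds in each of the following cases.
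\begin{enumerate}
\item $H$ is pointed.
\item $A$ is a unique factorisation domain, and either \Chev\ holds or $A$ is cosemisimple.
\end{enumerate}
\end{Cor}

\begin{proof}
If $H$ is pointed then $\Hb$ is pointed, and its group-likes lift to $H$ \cite[Corollary 5.3.5]{Mont}. So \Chev\ holds and every simple $\Hb$-comodule extends. By Theorem \ref{exist}(2) and Proposition \ref{criterion}(2), it remains only to show that every simple $\Hb$-comodule $L$ extends when $A$ is a unique factorisation domain.

In this case $G$ is connected, and each homomorphism $G\to PGL_r$ of algebraic groups lifts to $GL_r$. Indeed, as $\mathrm{Pic}(A)=0$, it lifts to a morphism of varieties preserving the identity. The resulting cocycle $G\times G\to k^\times$ is a character by Rosenlicht's theorem \cite{Ros}. It equals $1$ on $G\times1$ and $1\times G$, so it is trivial.

Choose a simple $H$-comodule $Y$ having $L$ as a constituent. The connected group $G$ acts on the semisimple algebra $T=\End^{\Hb}(Y)$ and fixes its central idempotents. These are thus $H$-colinear, so $T$ is a matrix algebra. By the previous paragraph $T\cong Z\otimes Z^*$ as $G$-algebras, for some rational $G$-module $Z$. The actions of $T$ on $Z^*$ and $Y$ are $H$-colinear. Hence $Z^*\otimes_TY$ is an $H$-comodule, and it restricts to $L$.
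\end{proof}

\section{The tangential component $W(H^\circ)$}\label{Wsec}

In this section $\chr k=0$. We show that for $W$ the size of the matrices can be bounded, in contrast to Theorem \ref{sharp}. For $n\geq1$ put
$$\fe_n=\{F\in M_n(W):\rho(F)=F\otimes1+1\otimes x\text{ for some }x\in\fg\}.$$
This is a Lie algebra under the commutator. The map $F\mapsto x$ is a Lie homomorphism onto $\fg$ with kernel $M_n(K)$; a lift of $x$ is the scalar matrix $\xi(x)$, with $\xi$ as in the proof of Theorem \ref{crossed}.

\begin{Lem}\label{modrad}
Let $J$ be the Jacobson radical of $K$. Then $JW$ is an ideal of $W$, and $W/JW\cong(K/J)\otimes U(\fg)$ as algebras over $K/J$. In particular, every simple $K$-module is the restriction of a $W$-module.
\end{Lem}

\begin{proof}
Let $U_r$ be the standard filtration of $U(\fg)$. If $F_i\in\fe_1$ lifts $x_i$, then $F_1\cdots F_r-\xi(x_1\cdots x_r)$ lies in $\rho^{-1}(W\otimes U_{r-1})=K\xi(U_{r-1})$. By induction, $\fe_1$ generates $W$. Now $\fe_1$ acts on $K$ by derivations, and in characteristic $0$ these preserve $J$ \cite[\S3.3]{Dix}. So $JW$ is an ideal. By Theorem \ref{crossed}, $\overline W=W/JW$ is a $U(\fg)$-comodule algebra with coinvariants $K/J$.

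All derivations of $K/J$ are inner. We can therefore lift each $x\in\fg$, linearly in $x$, to an element $s(x)$ of the image of $\fe_1$ in $\overline W$ which centralises $K/J$. We remain free to alter $s(x)$ by an element of the centre $Z$ of $K/J$.

Choose a finite dimensional subcoalgebra $D$ of $H$ with $\pi(D)=\Hb$. Then $Y=\bigoplus_iJ^iD/J^{i+1}D$ is a finite dimensional $\overline W$-module which is faithful over $K/J$. The form $\Tr_Y(zz')$ on $Z$ is nondegenerate, so we may arrange that $\Tr_Y(zs(x))=0$ for all $z\in Z$ and $x\in\fg$. The element $\omega=[s(x),s(y)]-s([x,y])$ lies in $Z$ and satisfies $\Tr_Y(z\omega)=0$ for all $z\in Z$. Hence $\omega=0$. So $s$ extends to a colinear algebra map $U(\fg)\to\overline W$ whose image centralises $K/J$. The lemma follows from \cite[Proposition 7.2.3]{Mont}.
\end{proof}

\begin{Thm}\label{W}
\begin{enumerate}
\item $M_n(W)\cong M_n(K)\#U(\fg)$ for some $n\leq d$.
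\item If $C$ is a Hopf subalgebra of $\Hb$, then $W\cong K\#U(\fg)$.
\item If $\Hb$ is semisimple, then $W\cong K\otimes U(\fg)$ as algebras.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that a $W$-module $N$ restricts to $K^{\oplus n}$. Then the $M_n(W)$-module $N^{\oplus n}$ is free over $M_n(K)$ on one generator $v$. The annihilator of $v$ in $\fe_n$ is a Lie subalgebra complementary to $M_n(K)$. It yields a colinear algebra map $U(\fg)\to M_n(W)$, and so $M_n(W)\cong M_n(K)\#U(\fg)$.

By Lemma \ref{modrad}, every semisimple $K$-module is the restriction of a $W$-module $X$. The comodule $V$ of Corollary \ref{V} is a module over the Hopf algebra $W$, so we may take $N=V\otimes X$. For (1), choose $X$ with the same composition factors as $K$; then $n=\dim V$. For (2), choose $X\cong C$; then $n=1$. In (3), $K$ is semisimple by \cite{LR1,LR2}, so Lemma \ref{modrad} applies with $J=0$.
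\end{proof}

\section{$H^\circ$ without the two hypotheses}\label{final}

We now collect the results, in arbitrary characteristic.

\begin{Thm}\label{full}
Let $A\subseteq H$ be an affine commutative-by-finite Hopf algebra.
\begin{enumerate}
\item After replacing $A$ by a Frobenius power if $\chr k>0$, we may assume that $A$ is semiprime and satisfies \OrbSemi. Then $H^\circ\cong\Hb^*\#_\sigma A^\circ$, with Hopf subalgebras $W(H^\circ)\cong\Hb^*\#_\sigma A'$ and $\widehat{kG}\cong\Hb^*\#_\sigma kG$.
\end{enumerate}
Suppose that $A$ is semiprime and that $\chr k$ does not divide $\dim\Hb$.
\begin{enumerate}
\item[(2)] \OrbSemi\ holds for $A$ itself, and $\Hb^{\oplus n}$ extends to an $H$-comodule for some $n\geq1$. For every such $n$,
$$M_n(H^\circ)\cong M_n(\Hb^*)\#A^\circ\cong(M_n(\Hb^*)\#A')\#kG,$$
and this identifies $M_n(W(H^\circ))$ with $M_n(\Hb^*)\#A'$ and $M_n(\widehat{kG})$ with $M_n(\Hb^*)\#kG$.
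\item[(3)] $\Hb$ itself extends if and only if \CoSplit\ holds. This is so if $H$ is pointed, or if $A$ is a unique factorisation domain and either $A$ is cosemisimple or \Chev\ holds.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) is Proposition \ref{orb} with Theorem \ref{crossed}. Part (2) follows from Propositions \ref{orb}(2) and \ref{criterion} and Theorem \ref{exist}(1). Part (3) is Proposition \ref{criterion} with Corollary \ref{one}.
\end{proof}

In characteristic $0$, $\OO(G)$ is cosemisimple exactly when $G$ is reductive. So Theorems \ref{full} and \ref{W} together prove Theorem \ref{main}. Our methods do not decide the following.

\begin{Qtn}\label{open}
(1) In characteristic $0$, can one always take $n=1$ in Theorem \ref{W}(1)?

(2) Is there always a splitting degree when $\chr k$ divides $\dim\Hb$?
\end{Qtn}

\section{Examples}\label{examples}

\subsection{Quantized enveloping algebras at a root of unity} Let $k=\mathbb C$, let $\mathfrak s$ be any semisimple Lie algebra, and let $q$ be a root of unity as in \cite[\S\S7.3, 7.4]{BCJ}. The algebra $U_q(\mathfrak s)$ is finite over a central Hopf subalgebra $\OO(T)$, where $T$ is a solvable group, and the quotient is the restricted quantized enveloping algebra $u_q(\mathfrak s)$. Being generated by group-like and skew primitive elements, $U_q(\mathfrak s)$ is pointed. Theorem \ref{main}(3) therefore answers \cite[Question 7.1]{BCJ}.

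\begin{Cor}
The inclusion $\OO(T)\subseteq U_q(\mathfrak s)$ satisfies \CoSplit, and
$$U_q(\mathfrak s)^\circ\;\cong\;\bigl(u_q(\mathfrak s)^*\#U(\mathrm{Lie}\,T)\bigr)\#kT.$$
\end{Cor}

\subsection{Ore extensions of the coordinate rings of spin groups} Let $\chr k=0$, and let $\Sigma=\mathrm{Spin}_{2m+1}(k)$, with centre $\{1,z\}$. Write $\OO(\Sigma)=\OO_+\oplus\OO_-$ for the eigenspaces of translation by $z$. Both are subcoalgebras, and $\OO_+=\OO(SO_{2m+1})$. Define $H$ to be the skew polynomial ring obtained by adjoining to $\OO(\Sigma)$ an element $x$ with
$$xf=\pm fx\qquad(f\in\OO_\pm).$$
This is an affine domain. Since $\Delta(\OO_\pm)\subseteq\OO_\pm\otimes\OO_\pm$, it is a Hopf algebra with $x$ primitive. It is the direct sum of the subcoalgebras $H_\pm=\OO_\pm[x]$. Put
$$A:=H_+=\OO(G),\qquad G=SO_{2m+1}(k)\times(k,+).$$
We have $f\cdot x=\pm\epsilon(f)x$ for $f\in\OO_\pm$, while $\OO_+$ is central in $H$. So $A$ is normal. Clearly $H$ is finite over $A$, and $\Hb$ is the algebra of functions on $\{1,z\}$.

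\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $D$ be an affine commutative Hopf subalgebra over which $H$ is finite. As a subcoalgebra, $D$ is the sum of its intersections $D_\pm$ with $H_\pm$. By Noether's theorem on invariants, $D_+$ is affine and $D$ is finite over it. So $A$ is finite over its Hopf subalgebra $D_+$, and hence $D_+=\OO(G/N)$ for a finite normal subgroup $N$. But $G$ is connected and has torsion-free centre, so $N=1$ and $D_+=A$. No nonzero element of $H_-$ commutes with $x$. Thus $D=A$.

(2) Let $\widetilde G=\Sigma\times(k,+)$. The elements $fx^j$ identify $H$ with $\OO(\widetilde G)$, both as a coalgebra and as a right $A$-module. So, by (\ref{findual}),
$$H^\circ=U(\fg)\#k\widetilde G\quad\text{as algebras},\qquad K=k\langle z\rangle.$$
The spin representation has dimension $2^m$, and $z$ acts on it as $-1$. If $2^m$ divides $n$, then a sum of spin and trivial representations restricts to $\Hb^{\oplus n}$. Proposition \ref{criterion} now gives the required isomorphism.

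For the converse we first find the central idempotents of $H^\circ$. The support in $\widetilde G$ of a central element is finite and stable under conjugation, so it lies in the centre of the connected group $\widetilde G$. The element therefore belongs to $k\langle z\rangle\otimes U(\fg)\otimes k(k,+)$, which is a product of two domains. Hence the only nontrivial central idempotents are $(1\pm z)/2$.

Now suppose that $M_n(H^\circ)\cong M_n(K)\#A^\circ$, for any action whatever. The two primitive central idempotents of $M_n(K)=M_n(k)\times M_n(k)$ are killed by $\fg$. They are fixed by $G$, which is generated by divisible subgroups and so has no subgroup of index $2$. The smash product is thus a product of two algebras of the form $M_n(k)\#A^\circ$, each of which has a module $M_n(k)$ of dimension $n^2$. It follows that $H^\circ$ has a module of dimension $n$ on which $z$ acts as $-1$.

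Let $v_0,\dots,v_{2m}$ be an orthonormal basis of the natural representation of $SO_{2m+1}$. The Clifford products $c_i=v_0v_i\in\Sigma$, for $1\leq i\leq 2m$, satisfy $c_i^2=z$ and $c_ic_j=zc_jc_i$ for $i\neq j$. They make our module into a module over the Clifford algebra on $2m$ generators, which is $M_{2^m}(k)$. So $2^m$ divides $n$.
\end{proof}

\subsection{Positive characteristic} Let $\chr k=p>0$. Two small examples show that, for a given $A$, the restriction on the characteristic in Theorem \ref{full} is needed both for \OrbSemi\ and for the pointed case of \CoSplit.

First let $H$ be the enveloping algebra of the Lie algebra with basis $x,y$ and bracket $[x,y]=y$. It is free of rank $p$ over the normal commutative Hopf subalgebra $A=k[y,x^p-x]$. Take a maximal ideal $\mm$ containing $y-1$. If $A/\mm^{(\Hb)}$ were semisimple, the derivation induced on it by $x$ would vanish, giving $y=[x,y]\in\mm$. So \OrbSemi\ fails.

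Next let $U$ be the group of upper unitriangular $3\times3$ matrices and $N$ a central subgroup of order $p$. Take $H=\OO(U)$, which is pointed, and $A=\OO(U/N)$. If the regular representation of $N$ extended to $U$, then $U$ would act through the commutative algebra $\End_N(kN)$. The subgroup $N\subseteq[U,U]$ would then act trivially, which is absurd. So \CoSplit\ fails, by Proposition \ref{criterion}.

\end{document}
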